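\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
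\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Slice}{Slice}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\slc}{sl}

\begin{document}

\title[Periodic autoequivalences and finite type stability spaces]{Periodic autoequivalences and fixed points\\ in finite type stability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heng, Licata and Yacobi showed that the periodic elements of a finite type Artin--Tits group are those which fix a stability condition, up to the action of $\CC$, on the associated 2-Calabi--Yau category. We extend this to every finite type component of the stability space of any triangulated category, and from elements to groups. A group of autoequivalences has a common fixed point exactly when all its elements are periodic, and its fixed locus is then contractible. The same method shows that a real simplicial arrangement induces a $K(\pi,1)$ arrangement on every eigenspace of a finite group of symmetries.
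\end{abstract}

\maketitle

\section{Introduction}

Let $\BB$ be the Artin--Tits group of an irreducible finite Coxeter group $\WW$, acting by spherical twists on its 2-Calabi--Yau category $\cT$. Heng, Licata and Yacobi \cite{HLY} proved that $\beta\in\BB$ has a central positive power if and only if it fixes a point of $\Stab_\cC(\cT)/\CC$, where $\Stab_\cC(\cT)$ is the space of fusion-equivariant stability conditions. They view this space as the universal cover of a hyperplane complement and obtain the fixed point from Bessis's Springer theory for braid groups \cite{Bes15}. The argument is therefore tied to one family of categories, and treats one element at a time. Our purpose is to remove both restrictions, and to determine the homotopy type of the fixed locus.

\begin{Theorem}\label{thm:main}
Let $\cD$ be a triangulated category with an action of a fusion category $\cC$, possibly trivial. Let $\cX$ be a finite type component of $\Stab(\cD)$ whose $\cC$-equivariant locus $\cX_\cC$ is non-empty. For a group $G$ of autoequivalences which preserve $\cX$ and commute with $\cC$, the following are equivalent:
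\begin{enumerate}
\item every element of $G$ is periodic;
\item $G$ acts on $\cX_\cC/\CC$ through a finite group;
\item $G$ has a bounded orbit in $\cX_\cC/\CC$;
\item $G$ has a fixed point in $\cX_\cC/\CC$.
\end{enumerate}
When they hold, the fixed locus of $G$ in $\cX_\cC/\CC$ is contractible.
\end{Theorem}

Here an autoequivalence is \emph{periodic} if a positive power of it acts on $\cX$ as a shift. Boundedness refers to phases only, so it is weaker than boundedness in Bridgeland's metric. \emph{Finite type} is meant in the sense of Qiu and Woolf \cite{QW}. The condition holds for the $N$-Calabi--Yau categories of Dynkin quivers for all $N\geq2$, and for discrete derived categories of finite global dimension \cite{QW}. It also holds for the derived category of any silting-discrete algebra \cite{PSZ,AMY}, such as the contraction algebra of a threefold flop \cite{AW}. When $\cC$ is trivial, $\cX_\cC=\cX$.

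\begin{Corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item In the setting of Theorem \ref{thm:main}, let $\Phi\in G$ satisfy $\Phi^q\cong[p]$ with $q>0$. Then there is $(\cP,Z)\in\cX_\cC$ with $\Phi\cP(\phi)=\cP(\phi+p/q)$ and $Z\circ\Phi=e^{i\pi p/q}Z$.
\item Let $\BB$ act on $\cT$ or, in type ADE, on the $N$-Calabi--Yau category for any $N\geq2$, and let $\cX$ be the component containing the standard heart. Then $\beta\in\BB$ has a central positive power if and only if it has a fixed point in $\cX_\cC/\CC$, and its fixed locus is then contractible.
\end{enumerate}
\end{Corollary}

The equivalence in (2) for the category $\cT$ is the main theorem of \cite{HLY}. For that category the contractibility can also be extracted from \cite{Bes15}. The stability conditions in (1) are of Gepner type in the sense of Toda \cite{Tod}. Such conditions have been constructed for particular functors, notably in Dynkin type \cite{KST,CQ,Qiu} and recently for the grading shift on matrix factorisations of hypersurfaces \cite{OAIa,ALT}. Theorem \ref{thm:main} is a categorical form of Nielsen realisation, a problem which Fan and Lai \cite{FL} posed for K3 surfaces and solved in Picard rank one. For trivial $G$ and $\cC$ it reproves the contractibility theorem of \cite{QW}.

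The proof has two steps. We first find a fixed point in the space of slicings, where one can take the join of an orbit. This use of lattices comes from Garside theory, in particular from Bestvina \cite{Bv}, Bessis \cite{Bes06} and Haettel \cite{Hae}. Most slicings have no compatible central charge, and the new step is an equivariant way back to stability conditions. We attach to each slicing an approximate central charge, the first Fourier coefficient of the length functions of its hearts, and then show that the slicing can be corrected canonically to match this charge.

The Fourier coefficient also makes sense for hyperplane arrangements, where it gives the following extension of Deligne's theorem \cite{Del}.

\begin{Theorem}\label{thm:arr}
Let $\cA$ be a finite simplicial arrangement in a real vector space $V$, let $F\subset GL(V)$ be a finite group preserving $\cA$, and let $\chi:F\to\CC^\times$ be a character. The arrangement induced by $\cA$ on
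\[
V_\chi=\{Z\in V\otimes\CC\mid gZ=\chi(g)Z\text{ for all }g\in F\}
\]
has aspherical complement, and so does each of its restrictions.
\end{Theorem}

For $\cA$ of type $E_8$ this gives a short proof of Bessis's theorem that the reflection arrangement of $G_{31}$ is $K(\pi,1)$. It also covers the restriction $(G_{31},A_1)$, one of the eight cases left open in \cite{ADR}. For real reflection groups, Springer theory for braid groups becomes a consequence of the argument (Remark \ref{rem:springer}).

\section{Background}

\subsection{Finite type components}
Let $\cD$ be a non-zero, essentially small triangulated category. All t-structures are bounded, and we identify a t-structure with its \textbf{aisle} $U=\cD^{\leq0}$. An aisle is \textbf{algebraic} if its heart $\heartsuit_U$ has finite length and finitely many simple objects. A \textbf{tilt} of $U$ is an aisle $U'$ with $U[1]\subset U'\subset U$. Tilts correspond to torsion pairs $(\sT,\sF)$ in $\heartsuit_U$, by $U'=\langle U[1],\sT\rangle$ and $\heartsuit_{U'}=\langle\sF[1],\sT\rangle$. Angle brackets denote extension closure.

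A stability condition \cite{Bri} is written $\tau=(\cP,Z)$, with slicing $\cP$ and central charge $Z$. For each $t\in\RR$ it has an aisle $\cP(>t)$ with heart $\cP(t,t+1]$, and it is determined by $Z$ and any one of these aisles. If $U$ is algebraic and $Z$ sends the non-zero objects of $\heartsuit_U$ into $\{\im>0\}\cup\RR_{<0}$, then there is a stability condition $(\cP,Z)$ with $\cP(>0)=U$ \cite[Propositions 2.4 and 5.3]{Bri}.

Let $L$ be a class of aisles for the equivalence relation generated by tilting. It has \textbf{finite type} if each of its members is algebraic and has finitely many tilts. We fix such an $L$ and order it by inclusion. The next statement contains all the general theory we take from \cite{QW}.

\begin{Theorem}[{\cite[Theorem A and \S2.4]{QW}}]\label{thm:QW}\leavevmode
\begin{enumerate}
\item The set $\cX=\{(\cP,Z)\mid\cP(>0)\in L\}$ is a connected component of $\Stab(\cD)$.
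\item Intervals in $L$ are finite, and comparable elements are joined by a monotone chain of tilts. For $U,U'\in L$ we have $U[k]\subset U'$ when $k\gg0$.
\item If $U,U_1,U_2\in L$ and $U\subset U_1,U_2\subset U[-1]$, then $\langle U_1,U_2\rangle\in L$.
\end{enumerate}
\end{Theorem}

We call $\cX$ a \textbf{finite type component}. The group $K_0(\cD)$ is free of finite rank, and by \cite[Theorem 1.2]{Bri} the central charge is a local homeomorphism $\cX\to\Hom(K_0(\cD),\CC)$. Qiu and Woolf show that $L$ is a lattice. We need the following description of its joins.

\begin{Lemma}\label{lem:join}
If $U,U'\in L$, then $\langle U,U'\rangle\in L$.
\end{Lemma}

\begin{proof}
Let $I$ be the set of elements of $L$ contained in $\langle U,U'\rangle$. It is bounded above by a shift of $U$, so only finitely many elements of $I$ lie above a given $U_0\in I$. We show by induction on their number that $U_0$ lies below a unique maximal element of $I$. Suppose that $U_0$ is not maximal, and lies below maximal elements $M_1$ and $M_2$. Choose $U_j\subset M_j$ covering $U_0$ in $L$. By Theorem \ref{thm:QW}(2) we have $U_j\subset U_0[-1]$, so $\langle U_1,U_2\rangle\in I$ by (3). By induction, a maximal element above $\langle U_1,U_2\rangle$ equals both $M_1$ and $M_2$.

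Now take $U_0$ below both $U$ and $U'$. The maximal element above it contains $U$ and $U'$, and so equals $\langle U,U'\rangle$.
\end{proof}

\subsection{Fusion actions and periodic autoequivalences}
Let a fusion category $\cC$ act on the right of $\cD$ by exact functors $-\otimes C$. The adjoints of these functors are given by the duals of $C$. Hence an aisle is preserved by $\cC$ if and only if its right orthogonal is, and $\cC$ then acts exactly on the heart. Let $L_\cC\subset L$ be the set of such aisles. By Lemma \ref{lem:join} it is closed under joins.

A homomorphism $Z:K_0(\cD)\to\CC$ is \textbf{equivariant} if $Z(E\otimes C)=\FPdim(C)Z(E)$ for all $E$ and $C$. As in \cite{DHL}, a stability condition $(\cP,Z)$ is \textbf{equivariant} if $Z$ is equivariant and $\cC$ preserves each $\cP(\phi)$. These form the subset $\cX_\cC\subset\cX$, which we assume to be non-empty. Let $\Aut(\cX)$ be the group of autoequivalences which preserve $\cX$ and commute with $\cC$.

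For $U\in L_\cC$, define a homomorphism $\ell_U:K_0(\cD)\to\RR$ by
\[
\ell_U(E)=\sum_{C\text{ simple}}\FPdim(C)\cdot\operatorname{length}(E\otimes C)\qquad(E\in\heartsuit_U).
\]
It is positive on non-zero objects of $\heartsuit_U$. It is equivariant, because the regular element $R=\sum_C\FPdim(C)[C]$ satisfies $[C]R=\FPdim(C)R$ \cite[\S3.3]{EGNO}. Moreover,
\begin{equation}\label{eq:ell}
\ell_{U[1]}=-\ell_U,\qquad\ell_{\Phi U}=\ell_U\circ\Phi^{-1}\quad\text{for }\Phi\in\Aut(\cX).
\end{equation}
If $\cC$ is trivial, $\ell_U$ is the length function of $\heartsuit_U$.

Autoequivalences act by $\Phi(\cP,Z)=(\Phi\cP,Z\circ\Phi^{-1})$, and $z=x+i\pi y\in\CC$ acts by $z\cdot(\cP,Z)=(\cP(\,\cdot-y),e^zZ)$. The two actions commute. For $a\in\RR$ we write
\[
\cP[a](\phi)=\cP(\phi+a),\qquad\tau[a]=(-i\pi a)\cdot\tau=(\cP[a],e^{-i\pi a}Z),
\]
which for $a\in\ZZ$ is the action of the shift. Fix an object $E\neq0$, with mass $m_\tau(E)$ and largest phase $\phi^+_\tau(E)$. The continuous function $\nu(\tau)=\log m_\tau(E)+i\pi\phi_\tau^+(E)$ satisfies $\nu(z\cdot\tau)=\nu(\tau)+z$. So $\CC$ acts freely, and there is a homeomorphism
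\begin{equation}\label{eq:product}
\cX_\cC\cong\CC\times(\cX_\cC/\CC).
\end{equation}

\begin{Definition}
An element $\Phi\in\Aut(\cX)$ is \textbf{periodic} if $\Phi^q$ acts on $\cX$ as $[p]$, for some integers $p$ and $q>0$.
\end{Definition}

\begin{Lemma}\label{lem:rigid}
Let $\Phi\in\Aut(\cX)$.
\begin{enumerate}
\item If $\Phi$ fixes a point of $\cX$ and acts trivially on $K_0(\cD)$, then it acts trivially on $\cX$.
\item If $\Phi^qU=U[p]$ for some $U\in L$ and integers $p$ and $q>0$, then $\Phi$ is periodic.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), $\Phi$ preserves the central charge map, which is a local homeomorphism. Its fixed set is therefore open as well as closed. In (2), $\Phi^q[-p]$ permutes the simple objects of $\heartsuit_U$, so a power of it fixes each of them. That power acts trivially on $K_0(\cD)$ and fixes every stability condition with heart $\heartsuit_U$. Now apply (1).
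\end{proof}

\subsection{The space of slicings}
The following construction will be used twice, so we give it abstractly. It is a version of Haettel's affine thickening of a lattice \cite{Hae}. See also the divided Garside categories of \cite{Bes06} and the spaces of chains of torsion classes of \cite{TT}.

A \textbf{shift semilattice} is a non-empty poset $\Lambda$ with binary joins and finite intervals, together with an automorphism $[1]$, such that for all $x,y\in\Lambda$ we have $x[1]<x$, and $x[k]\leq y$ for $k\gg0$. Let $\Slice(\Lambda)$ be the set of non-increasing, right-continuous step functions
\[
u:\RR\to\Lambda\quad\text{with}\quad u(t+1)=u(t)[1].
\]
It contains $t\mapsto x[\lfloor t\rfloor]$ for each $x\in\Lambda$, and each of its elements has finitely many jumps modulo $\ZZ$. We order it pointwise, so that joins are also pointwise. For $a\in\RR$ put $u[a](t)=u(t+a)$, and define a metric by
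\[
d(u,v)=\min\{r\geq0\mid u[r]\leq v\text{ and }v[r]\leq u\}.
\]
The minimum exists by right-continuity. Directly from the definition,
\begin{equation}\label{eq:lip}
d(u,u[a])\leq|a|,\qquad d(u\vee v,u'\vee v')\leq\max\{d(u,u'),d(v,v')\}.
\end{equation}
A \textbf{symmetry} of $\Slice(\Lambda)$ is an order automorphism commuting with all the translations $[a]$. Symmetries preserve joins and distances.

\begin{Lemma}\label{lem:slice}
The space $\Slice(\Lambda)$ is contractible and locally path connected. The fixed set of any finite group of symmetries is non-empty and contractible.
\end{Lemma}

\begin{proof}
For $s\in[0,1]$, and with $r=d(u,v)$, put
\begin{equation}\label{eq:h}
h_s(u,v)=u\big[\max(0,2s-1)r\big]\vee v\big[\max(0,1-2s)r\big].
\end{equation}
This is continuous in $(s,u,v)$ by \eqref{eq:lip}, commutes with symmetries, and satisfies $h_0(u,v)=u$ and $h_1(u,v)=v$. Since $u[r]\leq h_s(u,v)\leq u[-r]$, balls are path connected. A finite group $K$ of symmetries fixes $v=\bigvee_{g\in K}gu$ for any $u$, and $h_s(-,v)$ contracts the fixed set of $K$ to $v$. This includes the case $K=1$.
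\end{proof}

The poset $L_\cC$ is a shift semilattice, and we abbreviate $\Slice(L_\cC)$ to $\Slice$. Its elements are the same thing as slicings $\cP$ of $\cD$ whose aisles all lie in $L_\cC$. The correspondence is given by
\[
u(t)=\cP(>t),\qquad\cP(\phi)=u(\phi-\epsilon)\cap u(\phi)^\perp\quad\text{for small }\epsilon>0,
\]
Harder--Narasimhan filtrations being obtained by successive truncation at the jumps of $u$. We have $d(\cP,\cQ)\leq r$ if and only if $\cP(\phi)\subset\cQ[\phi-r,\phi+r]$ for all $\phi$, so $d$ is Bridgeland's metric on slicings \cite[\S6]{Bri}. In particular the forgetful map
\[
\slc:\cX_\cC\to\Slice,\qquad(\cP,Z)\mapsto\cP,
\]
is continuous. A subset of $\cX_\cC/\CC$ is \textbf{bounded} if it is bounded for the pseudometric
\[
\delta(\tau,\tau')=\inf_{a\in\RR}d\big(\slc(\tau),\slc(\tau')[a]\big).
\]

\begin{Example}
Let $\cD=\cT$ be of type $E_8$. The slicing of a generic stability condition has $120$ phases modulo $\ZZ$, one for each positive root, and in $\Slice$ they can be perturbed independently. Stability conditions up to real rescaling depend on only $15$ real parameters. So there is no reason for the fixed slicing produced by Lemma \ref{lem:slice} to lie in the image of $\slc$.
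\end{Example}

\section{Proof of the main theorem}

In Theorem \ref{thm:main}, each of (2) and (4) clearly implies (3). We prove that (1) implies (2), (4) and contractibility, and then that (3) implies (1).

\subsection{Forward implication using a Fourier coefficient}

\begin{Proposition}\label{prop:forward}
If every element of $G\subset\Aut(\cX)$ is periodic, then $G$ acts on $\cX_\cC/\CC$ through a finite group, and its fixed locus is non-empty and contractible.
\end{Proposition}

We reduce this to a statement which does not involve $G$.

\begin{Proposition}\label{prop:he}
The map $\slc:\cX_\cC\to\Slice$ is an $(\Aut(\cX)\times\RR)$-equivariant homotopy equivalence, where $a\in\RR$ acts by $[a]$.
\end{Proposition}

\begin{Lemma}\label{lem:reduce}
Proposition \ref{prop:he} implies Proposition \ref{prop:forward}.
\end{Lemma}

\begin{proof}
We may assume that $[1]\in G$. The actions of $G$ on $K_0(\cD)$ and on $\Slice$ are determined by its action on $\cX$, so we may replace $G$ by its image in the homeomorphism group of $\cX$. Put $K=G/\langle[1]\rangle$.

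Suppose first that $K$ is finite. Define $\kappa:G\to\QQ$ by $\kappa(g)=p/q$ when $g^q=[p]$. This is a homomorphism, because $g\mapsto g^{|K|}$ is the transfer to the central subgroup $\langle[1]\rangle\cong\ZZ$. Hence
\[
g*\tau=(g\tau)[-\kappa(g)]
\]
defines an action of $K$ on $\cX_\cC$, and the same formula defines an action on $\Slice$ by symmetries. By Proposition \ref{prop:he} and Lemma \ref{lem:slice}, the fixed set $\cX_\cC^K$ is non-empty and contractible. If $g\tau=z\cdot\tau$ and $g^q=[p]$, then $qz=-i\pi p$ since $\CC$ acts freely, and so $g*\tau=\tau$. Thus $\cX_\cC^K$ is the full preimage of the fixed locus of $G$ in $\cX_\cC/\CC$. By \eqref{eq:product}, that locus is non-empty and contractible.

It remains to show that $K$ is always finite. Let $g\in G$ act trivially on $K_0(\cD)$. The previous paragraph, applied to the group generated by $g$ and $[1]$, gives $\tau$ and $a$ with $g\tau=\tau[a]$. Comparing central charges gives $a\in2\ZZ$, and then $g=[a]$ by Lemma \ref{lem:rigid}(1). So the torsion group $G/\langle[2]\rangle$ embeds in some $GL_n(\ZZ)$. It is finite, because the kernel of reduction modulo $3$ is torsion-free.
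\end{proof}

To prove Proposition \ref{prop:he}, we weaken the compatibility between a slicing and a central charge.

\begin{Definition}
A homomorphism $Z:K_0(\cD)\to\CC$ is \textbf{acute} for $\cP\in\Slice$ if it is equivariant and
\[
\re\big(e^{-i\pi\phi}Z(E)\big)>0\qquad\text{for all }\phi\in\RR\text{ and }0\neq E\in\cP(\phi).
\]
\end{Definition}

The homomorphisms which are acute for $\cP$ form a convex set. It contains $Z$ whenever $(\cP,Z)\in\cX_\cC$, and the next lemma shows that it is never empty. The sign argument is the simplest case of the Sturm--Hurwitz theorem.

\begin{Lemma}\label{lem:fourier}
For $\cP\in\Slice$, the homomorphism
\[
Z_\cP=i\int_0^1e^{i\pi t}\,\ell_{\cP(>t)}\,dt
\]
is acute for $\cP$. It depends continuously on $\cP$, and satisfies $Z_{\Phi\cP}=Z_\cP\circ\Phi^{-1}$ and $Z_{\cP[a]}=e^{-i\pi a}Z_\cP$.
\end{Lemma}

\begin{proof}
By \eqref{eq:ell} the integrand has period $1$, so we may integrate over any interval of length $1$. The two identities follow from this and \eqref{eq:ell}. Each $\ell_U$ is equivariant, hence so is $Z_\cP$. A non-zero $E\in\cP(\phi)$ lies in the heart $\cP(t,t+1]$ for $\phi-1\leq t<\phi$. Therefore
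\begin{equation}\label{eq:sine}
\re\big(e^{-i\pi\phi}Z_\cP(E)\big)=\int_{\phi-1}^{\phi}\sin\big(\pi(\phi-t)\big)\,\ell_{\cP(>t)}(E)\,dt>0.
\end{equation}
Finally, fix $\cP$ and let $d(\cP,\cP')\leq\epsilon\leq1$. Then $\cP'(>t)=\cP(>t)$ unless $t$ is within $\epsilon$ of a jump of $\cP$. For $t\in[0,1]$, the aisle $\cP'(>t)$ lies in the finite interval between $\cP(>2)$ and $\cP(>-1)$. So $Z_{\cP'}-Z_\cP=O(\epsilon)$.
\end{proof}

The next lemma is the central step. It resembles Bridgeland's deformation theorem \cite[\S7]{Bri}, \cite{Bay}, but the initial slicing need not come from a stability condition, and any phase error smaller than $\hf$ is allowed.

\begin{Lemma}\label{lem:straight}
Let $Z$ be acute for $\cP\in\Slice$. There is a unique stability condition $\st(\cP,Z)=(\cQ,Z)$ in $\cX$ with central charge $Z$ and $d(\cP,\cQ)<\hf$. It lies in $\cX_\cC$ and depends continuously on $(\cP,Z)$.
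\end{Lemma}

\begin{proof}
Say that a stability condition $(\cQ,Z)\in\cX$ with the given central charge is \emph{adapted at} $t\in\RR$ if
\begin{equation}\label{eq:adapted}
\cP(\geq t)\subset\cQ(>t-\hf)\qquad\text{and}\qquad\cP(\leq t)\subset\cQ(<t+\hf).
\end{equation}
We first show that for each $t$ there is exactly one of these. Replacing $(\cP,Z)$ by $(\cP[a],e^{-i\pi a}Z)$, we may assume for this purpose that $t=\hf$. Put $U=\cP(>-\hf)$ and $\heartsuit=\cP(-\hf,\hf]$, and define
\begin{align*}
\sT&=\{E\in\heartsuit\mid\im Z>0\text{ on all non-zero quotients of }E\},\\
\sF&=\{E\in\heartsuit\mid\im Z\leq0\text{ on all subobjects of }E\}.
\end{align*}
Since $\heartsuit$ has finite length, it has Harder--Narasimhan filtrations for the slope $\mu=\im Z/\ell_U$. Cutting them at slope $0$ shows that $(\sT,\sF)$ is a torsion pair. The subcategory $\cP(\hf)$ is closed under quotients in $\heartsuit$, and $\im Z>0$ on its non-zero objects by acuteness. Hence $\cP(\hf)\subset\sT$.

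\emph{Step 1: existence.} We claim that if $0\neq E\in\sF$ and $\im Z(E)=0$, then $\re Z(E)>0$. Let $0=E_0\subset\dots\subset E_k=E$ be the Harder--Narasimhan filtration of $E$ for $\cP$. It is a filtration in $\heartsuit$, with phases $\phi_1>\dots>\phi_k>-\hf$, and $\phi_1<\hf$ because $\cP(\hf)\subset\sT$. Put $c_j=\tan(\pi\phi_j)$ and $y_j=\im Z(E_j)$. The $c_j$ decrease, every $y_j$ is non-positive, and $y_0=y_k=0$. Dividing the acuteness inequality for $E_j/E_{j-1}$ by $\cos(\pi\phi_j)>0$ gives
\[
\re Z(E_j/E_{j-1})>-c_j(y_j-y_{j-1}).
\]
Summation by parts proves the claim:
\[
\re Z(E)>-\sum_{j=1}^kc_j(y_j-y_{j-1})=-\sum_{j=1}^{k-1}(c_j-c_{j+1})y_j\geq0.
\]

It follows that $Z$ sends the non-zero objects of the tilted heart $\langle\sF[1],\sT\rangle$ into $\{\im>0\}\cup\RR_{<0}$. The aisle of this heart lies in $L$, so it is algebraic. We obtain $(\cQ,Z)\in\cX$ with
\[
\cQ(>0)=\langle\cP(>\hf),\sT\rangle\supset\cP(\geq\hf).
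\]
An object of the tilted heart with $\im Z=0$ lies in $\sF[1]$. Thus $\cQ(1)\subset\sF[1]$, and so $\cQ(\geq1)\subset U[1]=\cP(>\hf)$. Taking right orthogonals gives $\cP(\leq\hf)\subset\cQ(<1)$. So $(\cQ,Z)$ is adapted at $\hf$.

\emph{Step 2: uniqueness.} Let $(\cQ',Z)$ be adapted at $\hf$. The inclusions \eqref{eq:adapted} and their shifts by $[-1]$ give $U[1]\subset\cQ'(>0)\subset U$ and $\heartsuit\subset\cQ'(-1,1)$. So $\cQ'(>0)$ is the tilt of $U$ at a torsion pair with $\sT'\subset\cQ'(0,1)$ and $\sF'\subset\cQ'(-1,0]$. Then $\im Z$ is positive on the non-zero objects of $\sT'$ and non-positive on $\sF'$. As $\sT'$ is closed under quotients and $\sF'$ under subobjects, $\sT'\subset\sT$ and $\sF'\subset\sF$. Hence the two torsion pairs agree, and $\cQ'=\cQ$.

\emph{Step 3: independence of $t$.} Let $(\cQ,Z)$ be adapted at an arbitrary $t$. The jumps of $\cP$ are discrete and its aisles are algebraic. So $\cP(\geq t)$ is generated by finitely many objects under extensions and $[1]$, and $\cP(\leq t)$ is generated by finitely many objects under extensions and $[-1]$. Consequently \eqref{eq:adapted} remains true with $\hf$ replaced by $\hf-\epsilon_t$, for some $\epsilon_t>0$. For $t'$ close to $t$ we have $\cP(\geq t')\subset\cP(\geq t)$ and $\cP(\leq t')\subset\cP(\leq t)$, so $(\cQ,Z)$ is also adapted at $t'$.

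The stability condition adapted at $t$ is thus a locally constant function of $t\in\RR$, hence constant. Letting $t$ run over the finitely many jumps of $\cP$ in $[0,1)$ gives $d(\cP,\cQ)\leq\hf-\min_t\epsilon_t<\hf$. Conversely, $d(\cP,\cQ)<\hf$ implies \eqref{eq:adapted}. This proves the first assertion of the lemma.

\emph{Step 4: equivariance.} We use a slope argument of the kind found in \cite{DHL}. Normalise to $t=\hf$ as before, and write $\mu^+(E)$ for the largest slope of a non-zero subobject of $E$. Let $C$ be the direct sum of the simple objects of $\cC$, which is isomorphic to its duals. The functor $-\otimes C$ is exact on $\heartsuit$ and preserves $\mu$.

Given $0\neq E\in\heartsuit$, choose $E'\subset E\otimes C$ of slope $s=\mu^+(E\otimes C)$. Then $E'\otimes C$ has slope $s$ and embeds in $E\otimes C\otimes C$, which is a summand of a finite sum of copies of $E\otimes C$. So $E'\otimes C$ is $\mu$-semistable. By adjunction it has a non-zero map to $E$, whence $s\leq\mu^+(E)$. Thus $\cC$ preserves $\sF$, and therefore $\cQ(\leq0)=\langle\sF,\cP(\leq-\hf)\rangle$. Since $(\cQ,Z)$ is adapted at every $t$, all aisles of $\cQ$ lie in $L_\cC$, and $(\cQ,Z)\in\cX_\cC$.

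\emph{Step 5: continuity.} For $Z'$ near $Z$ there is $(\cQ',Z')\in\cX$, depending continuously on $Z'$ and equal to $(\cQ,Z)$ at $Z'=Z$. If $(\cP',Z')$ is an acute pair close enough to $(\cP,Z)$, then $d(\cP',\cQ')<\hf$. By uniqueness, $\st(\cP',Z')=(\cQ',Z')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:he}]
By uniqueness, $\st$ commutes with $\Aut(\cX)\times\RR$. So
\[
f:\Slice\to\cX_\cC,\qquad f(\cP)=\st(\cP,Z_\cP),
\]
is continuous and equivariant. For $(\cP,Z)\in\cX_\cC$ we have $\st(\cP,Z)=(\cP,Z)$. Since acuteness is a convex condition,
\[
(\cP,Z)\mapsto\st\big(\cP,(1-s)Z+sZ_\cP\big),\qquad s\in[0,1],
\]
is an equivariant homotopy from the identity to $f\circ\slc$. With $h_s$ as in \eqref{eq:h}, the map $\cP\mapsto h_s(\cP,\slc f(\cP))$ is an equivariant homotopy from the identity to $\slc\circ f$.
\end{proof}

By Lemma \ref{lem:reduce}, Proposition \ref{prop:forward} is now proved.

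\begin{Remark}
Let $(\cP,Z)\in\cX_\cC^K$. Up to shift it has finitely many stable objects, so every equivariant homomorphism near $Z$ is acute for $\cP$. Hence $\st(\cP,-)$ is a chart for $\cX_\cC^K$, modelled on the vector space of equivariant $Z'$ with $Z'\circ g=e^{i\pi\kappa(g)}Z'$ for all $g\in G$. The fixed locus in $\cX_\cC/\CC$ is therefore a complex manifold of dimension one less. If this vector space is a line, the fixed point is unique.
\end{Remark}

\subsection{Backward implication}

The following proposition finishes the proof of Theorem \ref{thm:main}. As in \cite[\S3.2]{HLY}, the point is to find a power of $\Phi$ which is t-exact up to shift.

\begin{Proposition}\label{prop:backward}
If $\Phi\in\Aut(\cX)$ has a bounded orbit in $\cX_\cC/\CC$, then it is periodic.
\end{Proposition}

\begin{proof}
Let $\cP$ be the slicing of a point with bounded orbit, and put $U=\cP(>0)$. There are integers $r$ and $p_k$ with $d(\Phi^k\cP[-p_k],\cP)\leq r$ for all $k$. The aisles $\Phi^kU[-p_k]$ then lie in the finite interval between $U[r]$ and $U[-r]$. Two of them coincide, and Lemma \ref{lem:rigid}(2) applies.
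\end{proof}

Under a uniform finiteness assumption, an approximate fixed point is enough. Define the \textbf{translation length} of $\Phi$ to be $\lambda(\Phi)=\lim_k\delta(\tau,\Phi^k\tau)/k$. The limit exists by subadditivity, is independent of $\tau$, and is at most $\delta(\tau,\Phi\tau)$. For Garside groups, gaps of the following kind go back to \cite{Bv,LL}.

\begin{Proposition}\label{prop:gap}
Suppose that for every $U\in L_\cC$, each strict chain in $L_\cC$ from $U[1]$ to $U$ has at most $m$ steps. Then any $\Phi\in\Aut(\cX)$ with $\lambda(\Phi)<1/(2m^2)$ is periodic.
\end{Proposition}

Such an $m$ exists whenever $\Aut(\cX)$ has finitely many orbits on $L_\cC$. This is so for the categories in Corollary \ref{cor:main}(2), by \cite{HL,KQ}.

\begin{proof}
Choose $\lambda(\Phi)<\epsilon'<\epsilon<1/(2m^2)$. There are $\cP\in\Slice$, $k\geq1$ and $a\in\RR$ with $d(\Phi^k\cP,\cP[ka])\leq k\epsilon'$. The symmetry $\Psi=[-a]\circ\Phi$ then satisfies $d(\Psi^j\cP,\cP)\leq|j|\epsilon'+O(1)$ for $j\in\ZZ$. So all but finitely many terms of the join
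\[
\cQ=\bigvee_{j\in\ZZ}(\Psi^j\cP)\big[|j|\epsilon\big]
\]
lie below the term $\cP$, and the join exists. Shifting the index shows that $d(\Psi\cQ,\cQ)\leq\epsilon$.

The step function $\cQ$ has at most $m$ jumps modulo $\ZZ$. It is therefore constant, with value $U$ say, on an open interval of length $1/m$. Let $t$ be the midpoint. For $0\leq j\leq m$ we have $d(\Phi^j\cQ,\cQ[ja])\leq m\epsilon<1/(2m)$, which forces $\cQ(>t+ja)=\Phi^jU$. But $\cQ$ takes at most $m$ values up to shift. So two of the aisles $U,\Phi U,\dots,\Phi^mU$ agree up to shift, and Lemma \ref{lem:rigid}(2) applies.
\end{proof}

\subsection{Artin--Tits groups}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) says that $\Phi\tau=\tau[p/q]$ for some $\tau\in\cX_\cC$, which was shown in the proof of Lemma \ref{lem:reduce}.

In (2), the component $\cX$ has finite type by \cite{QW}, since $\cT$ is a category of type ADE with $N=2$ equipped with a fusion action \cite{HL}. The group $\BB$ acts faithfully on $\cX_\cC$, by \cite[Theorem B]{QW} in type ADE and by \cite{HL} for $\cT$. So an element of $\BB$ which acts as a shift is central. By Theorem \ref{thm:main}, it remains to show that each central element $\gamma$ is periodic in our sense. For $\cT$ this holds because the full twist acts as a shift \cite[\S2.3]{HLY} and generates a subgroup of finite index in the centre.

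In the $N$-Calabi--Yau category, let $S$ be a simple object of the standard heart, let $\Sigma$ be its spherical twist, and put $E=\gamma S$. Since $\gamma$ commutes with $\Sigma$, we have $\Sigma^kE\cong E[k(1-N)]$. The natural map $E\to\Sigma^kE$ therefore vanishes for $k\gg0$, and $E[1]$ is a summand of its cone. That cone lies in the triangulated subcategory generated by $S$. As $\Hom(S,S[1])=0$, all cohomology objects of $E$ are sums of copies of $S$. Since $E$ is spherical, it has no self-extensions of negative degree, so its cohomology lies in a single degree and $E\cong S[p_S]$ for some $p_S\in\ZZ$.

If $S$ and $S'$ belong to adjacent vertices, then $\Hom^\bullet(S,S')$ is non-zero and finite-dimensional, and applying $\gamma$ gives $p_S=p_{S'}$. The diagram is connected, so $\gamma$ shifts the standard heart. It is periodic by Lemma \ref{lem:rigid}(2).
\end{proof}

\section{Springer theory for simplicial arrangements}

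Let $\cA$ be a finite arrangement of linear hyperplanes in $V\neq0$ whose chambers are simplicial cones, and let $F\subset GL(V)$ be a finite group preserving it. The group $F\times S^1$ acts on the complexified complement $\cH\subset V\otimes\CC$. Let $\widetilde\cH$ be the universal cover, and let $\widehat F$ be the group of pairs consisting of an element of $F\times S^1$ and a lift of it to $\widetilde\cH$. Theorem \ref{thm:arr} will follow from this analogue of Proposition \ref{prop:forward}.

\begin{Proposition}\label{prop:arr}
The fixed set in $\widetilde\cH$ of any finite subgroup of $\widehat F$ is non-empty and contractible.
\end{Proposition}

The \textbf{Deligne groupoid} has the chambers as objects. It is generated by galleries, subject to identifying minimal galleries with the same endpoints. Let $\Lambda$ be the set of its morphisms with a fixed source, and write $\ch(x)$ for the target of $x$. Put $y\leq x$ if $y$ is obtained from $x$ by appending a gallery. Let $x[1]$ be obtained by appending a minimal gallery from $\ch(x)$ to $-\ch(x)$. We use the following results of Deligne \cite[\S1]{Del}; see \cite{Bes06} for the language of Garside groupoids.
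\begin{itemize}
\item[(D1)] $\Lambda$ is a lattice, and $[1]$ makes it a shift semilattice.
\item[(D2)] The map $\ch$ is a bijection from the interval between $x[1]$ and $x$ to the set of chambers. In this interval, $y'\leq y$ if and only if every hyperplane separating $\ch(x)$ from $\ch(y)$ also separates $\ch(x)$ from $\ch(y')$.
\end{itemize}
The automorphism group $\Pi$ of the source acts freely on the shift semilattice $\Lambda$, and its orbits are the fibres of $\ch$.

\begin{proof}[Proof of Proposition \ref{prop:arr}]
Let $\cS$ be the set of right-continuous step functions $c$ from $\RR$ to the set of chambers which satisfy $c(t+1)=-c(t)$ and cross each hyperplane exactly once in each interval $(t,t+1]$. By (D2), the map $u\mapsto\ch\circ u$ identifies $\cS$ with $\Slice(\Lambda)/\Pi$, and we give it the quotient topology. If $\gamma\in\Pi$ and $d(\gamma u,u)\leq\hf$, then $\gamma u(0)$ and $u(0)$ both lie between $u(\hf)$ and $u(-\hf)$ and have the same target, so $\gamma=1$. With Lemma \ref{lem:slice}, this shows that $\Slice(\Lambda)\to\cS$ is a universal covering.

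Let $(g,e^{-i\pi a})\in F\times S^1$ act on $\cS$ by $c\mapsto g\,c(\,\cdot+a)$. Since $F$ acts on the Deligne groupoid, $g$ lifts to an automorphism of $(\Lambda,[1])$. So this map of $\cS$ is a homeomorphism, and all its lifts are symmetries of $\Slice(\Lambda)$.

Choose a real linear form $\alpha$ defining each hyperplane. For $c\in\cS$ there is a unique $\phi_\alpha(c)\in\RR/2\ZZ$ such that $\alpha$ is positive on $c(t)$ for $\phi_\alpha(c)-1\leq t<\phi_\alpha(c)$. The functions $\phi_\alpha$ embed $\cS$ in a torus as a topological subspace. Indeed, fix $u$ and a point $t_0$ which is not a jump of $u$. A function close to $\ch\circ u$, in either topology, has a lift $u'$ with $u'(t_0)=u(t_0)$. By (D2), applied on $[t_0,t_0+1]$, the distance $d(u,u')$ is then the largest difference between corresponding crossing times.

Define $\slc:\cH\to\cS$ by letting $\slc(Z)(t)$ be the chamber which contains $\im(e^{-i\pi t'}Z)$ for $t'$ slightly larger than $t$. This map is equivariant. It is continuous, because $\pi\phi_\alpha(\slc Z)=\arg\alpha(Z)$. To go back, fix an $F$-invariant inner product, let $\rho(C)\in C$ be the sum of the unit vectors along the edges of a chamber $C$, and put
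\[
f(c)=i\int_0^1e^{i\pi t}\rho(c(t))\,dt .
\]
This is continuous and equivariant, and the computation \eqref{eq:sine} gives
\[
\re\big(e^{-i\pi\phi_\alpha(c)}\alpha(f(c))\big)>0\qquad\text{for every }\alpha.
\]
Hence $f(c)\in\cH$, and for $Z\in\cH$ the segment from $Z$ to $f(\slc Z)$ lies in $\cH$. These segments form an equivariant homotopy from the identity to $f\circ\slc$.

Lift this homotopy to $\widetilde\cH$, starting at the identity. By uniqueness of lifts it commutes with $\widehat F$. It ends at $\widetilde f\circ\widetilde\slc$, for lifts $\widetilde\slc:\widetilde\cH\to\Slice(\Lambda)$ and $\widetilde f:\Slice(\Lambda)\to\widetilde\cH$. For $k\in\widehat F$, the underlying map of $\cS$ has a unique lift $k'$ with $k'\circ\widetilde\slc=\widetilde\slc\circ k$, and $k\mapsto k'$ is an action by symmetries. The maps $\widetilde f\circ k'$ and $k\circ\widetilde f$ lift the same map and agree on the image of $\widetilde\slc$, so they are equal. Thus for a finite subgroup $K$, the map $\widetilde f$ sends $\Slice(\Lambda)^K$ into $\widetilde\cH^K$, and the identity of $\widetilde\cH^K$ factors through $\Slice(\Lambda)^K$ up to homotopy. Lemma \ref{lem:slice} concludes the proof.
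\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Let $Y\neq0$ be the intersection of $V_\chi$ with a possibly empty set of complexified hyperplanes. We must show that the complement in $Y$ of the hyperplanes not containing $Y$ is aspherical. Let $V'\subset V$ be the intersection of the hyperplanes whose complexifications contain $Y$. Since $F$ acts on $Y$ by scalars, it preserves $V'$, and $Y=V_\chi\cap(V'\otimes\CC)$. The restriction of $\cA$ to $V'$ is simplicial, so we may assume that $V'=V$.

The space in question is then $\cH\cap V_\chi$. It is non-empty and connected, and it is the fixed set of the finite group $\{(g,\chi(g)^{-1})\mid g\in F\}$. Choose a point of $\widetilde\cH$ above it, and let $K\subset\widehat F$ consist of the lifts of elements of this group which fix that point. By uniqueness of lifts, $K$ is finite and $\widetilde\cH^K$ is a union of components of the preimage of $\cH\cap V_\chi$. By Proposition \ref{prop:arr}, it is a contractible covering space of $\cH\cap V_\chi$.
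\end{proof}

\begin{Example}
Let $\cA$ be of type $E_8$, let $F$ be generated by an element $w\in\WW$ with $w^2=-1$, and let $\chi(w)=i$. The arrangement induced on $V_\chi\cong\CC^4$ is the reflection arrangement of the centraliser $G_{31}$ of $w$ \cite{Spr,DL}. So this arrangement and its restriction to a mirror are both $K(\pi,1)$.
\end{Example}

\begin{Remark}\label{rem:springer}
Let $F=\WW$ act on its reflection arrangement, so that $\BB$ is the group of lifts of $\WW\times\{1\}$. Let $r_d$ be the map of $\widetilde\cH$ obtained by flowing along the circle action through the angle $2\pi/d$. Then $r_1$ is the full twist $\Theta$. Since $\BB$ acts freely, Proposition \ref{prop:arr} shows that $\beta^d=\Theta$ if and only if $\beta r_d^{-1}$ has a fixed point. The fixed sets of these elements are exactly the connected components of the preimage of $(\cH/\WW)^{\mu_d}$, the locus fixed by the $d$-th roots of unity. By \cite{Spr} this locus is non-empty precisely when $d$ is regular, and is then connected. So $d$-th roots of $\Theta$ exist precisely when $d$ is regular, they are all conjugate, and their centralisers are isomorphic to $\pi_1((\cH/\WW)^{\mu_d})$. This is a proof of \cite[Theorem 12.4]{Bes15} for real reflection groups with no case analysis.
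\end{Remark}

\section{Future work}

Artin--Tits groups of infinite type should contribute no further periodic elements. A proof of the $K(\pi,1)$ conjecture has been announced in \cite{OAIb}, and with \cite{JS} it implies that the irreducible ones are torsion-free and have trivial centre. Full autoequivalence groups beyond finite type, such as those of K3 surfaces of higher Picard rank \cite{FL}, do contain periodic elements, and our theorem does not cover them. There the join of two bounded aisles need not be an aisle, and hearts need not have length functions. It would be useful to have another source of invariant slicings with acute central charges.

For non-periodic elements, Proposition \ref{prop:gap} shows under its hypothesis that phases spread at a definite linear rate. We prove nothing about the growth of masses. That is what one would need in order to separate reducible from pseudo-Anosov elements, and so to complete the Nielsen--Thurston classification proposed in \cite{HLY}.

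\end{document}
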